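\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}^{d-1}}
\def\Ree{\operatorname{Re}}
\def\Imm{\operatorname{Im}}
\def\supp{\operatorname{supp}}
\def\sech{\operatorname{sech}}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{prob}{Problem}
\newtheorem{algo}{Algorithm}
\newtheorem*{algos}{Common part}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Monochromatic reconstruction of the sound speed]{Monochromatic reconstruction of the sound speed beyond weak scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a sound speed in $\R^d$, $d\ge2$, from boundary or scattering data at one frequency $\omega$, when the contrast of the medium does not tend to zero as $\omega\to\infty$. For media of class $H^m$ without caustics, with $m$ large, we give an algorithm which needs no initial guess and consists of a fixed number of convex minimizations. It is Lipschitz stable, with constants that are powers of $\omega$, up to an error $O(\omega^{-m})$ in $L^2$. This error is optimal. For smooth media which satisfy the Herglotz condition and may have caustics, we prove in dimension $d\ge3$ H\"older stability with any exponent below $1$, up to $O(\omega^{-\infty})$. We show that the last statement is false for $d=2$.
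\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the acoustic equation
\begin{equation}\label{eq}
\Delta\psi+\omega^2s(x)^2\psi=0,\qquad x\in\R^d,\quad d\ge2,
\end{equation}
at a single frequency $\omega>0$. The slowness $s$, which is the reciprocal of the sound speed, satisfies
\begin{equation}\label{med}
s\in C^2(\R^d),\qquad s>0,\qquad s=1\ \text{ outside }K=\{|x|\le r\},
\end{equation}
where $0<r<1$ is fixed. We call such a function a \emph{medium}.

Let $D$ be the unit ball. If \eqref{eq} has no nonzero solution in $H^1_0(D)$, we denote its Dirichlet-to-Neumann map by $\Phi$.

\begin{prob}
Recover $s$ from $\Phi$.
\end{prob}

Let $\psi^+(\cdot,\theta')$, $\theta'\in\Sp$, be the solution of \eqref{eq} for which $\psi^+-e^{i\omega\theta'\cdot x}$ is outgoing. We normalize the scattering amplitude by
\begin{equation}\label{f}
f(\theta,\theta')=\int e^{-i\omega\theta\cdot x}W(x)\psi^+(x,\theta')\,dx,\qquad W=\omega^2(s^2-1).
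\end{equation}

\begin{prob}
Recover $s$ from $f$ on $\Sp\times\Sp$.
\end{prob}

Equation \eqref{eq} is the Schr\"odinger equation with energy $E=\omega^2$ and potential $V=E(1-s^2)$. Uniqueness in both problems is known, see \cite{N88} for $d\ge3$ and \cite{B} for $d=2$. Stable approximate reconstructions for a fixed $V$ and large $E$ were found by Novikov \cite{N98,N05}. Novikov and Santacesaria \cite{NS} extended them to planar multi-channel equations, and recovered $V\in W^{m,1}$ with Lipschitz stability up to $O(E^{-(m-2)/2})$.

The theorems of \cite{NS} require $E$ to dominate the fourth power of a norm of $V$, which here means $s-1=O(\omega^{-3/2})$. Acoustic tomography is one motivation of that paper, and its authors expect good reconstructions also when $E$ is not large compared with $V$. Indeed, in acoustics $s$ does not depend on $\omega$. The potential is then as large as the energy, the rays bend, and the phase shifts are of order $\omega$.

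Much less is known in this regime. The increasing stability estimate of Nagayasu, Uhlmann and Wang \cite{NUW} has a Lipschitz constant of the form $\exp(C\omega^2)$. The high-frequency results of \cite{I,MSS} concern a lower order potential in a known medium. The limit $\omega\to\infty$ is studied in \cite{CDLZ}. Nicoleau \cite{Ni} recently proved, under a virial condition, that two semiclassical potentials coincide if the distance between their scattering matrices has lower limit less than $2$. We know of no earlier estimate with constants polynomial in $\omega$ for an unknown sound speed of fixed contrast in dimension $d\ge2$.

Our purpose is to obtain such estimates, together with an algorithm. The results are as follows.

(i) Let $s$ be \emph{simple}, that is, without trapped rays and without conjugate points in $\bar D$. Let $s-1$ be bounded in $H^m$, with $m\ge m_0(d)$. From a noisy amplitude $f'$, Algorithm 2 produces $s_{appr}$ with
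\begin{equation}\label{intro}
\|s_{appr}-s\|_{L^2}\le C\big(\omega^{(d-4)/2}\|f'-f\|_{L^2}+\omega^{-m}\big),
\end{equation}
provided the noise is below an explicit power of $\omega$. Algorithm 1 does the same for Problem 1, with another power of $\omega$. No smallness of $s-1$ and no initial guess are needed, and the term $\omega^{-m}$ is optimal. See Theorems \ref{T1} and \ref{T2} and Remark \ref{sharp}.

(ii) Let $d\ge3$, and let the media be smooth and satisfy the Herglotz condition
\begin{equation}\label{herg}
s+x\cdot\nabla s>0,
\end{equation}
which excludes trapping but allows caustics. Then Problem 2 is H\"older stable with any exponent below $1$, up to $O(\omega^{-\infty})$. See Theorem \ref{T3}.

(iii) For $d=2$, statement (ii) is false. In a sound channel satisfying \eqref{herg}, no exponent above $1/2$ is possible, whatever power of $\omega$ is allowed in the constant. See Theorem \ref{T4}.

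The algorithms work with the unwrapped complex phase of the Green function. This is the quantity used in the Rytov approximation \cite{De} and, numerically, in waveform inversion \cite{CA}. We show that its second derivative with respect to the medium is bounded uniformly in $\omega$. We also show that its first derivative is as stable as the ray transform up to spatial frequencies of order $\omega$, whereas ray theory itself stops at the Fresnel scale $\omega^{1/2}$.

The initial step turns the volume comparison used in boundary rigidity \cite{Cr} into a convex program. Combining a linear estimate with interpolation is an idea of \cite{SU09}. Statement (ii) uses the rigidity theorems of \cite{UV,SUV}. Statement (iii) is a wave analogue of the cancellation of singularities in the ray transform \cite{MSU}.

We treat a single channel, but in every dimension. We do not compute $m_0$, and we give no algorithm for media with caustics.

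\section{Rays and Green functions}

The rays of a medium $s$ are the geodesics of the metric $s^2|dx|^2$. The medium is nontrapping if every ray leaves every bounded set. In a simple medium, two points $x,y\in\bar D$ are joined by a unique ray $\gamma_{xy}$ in $\bar D$. It minimizes $\int s\,|dx|$, and the minimum is the travel time $\tau_s(x,y)$. Simplicity is stable under $C^2$-small changes of $s$ and under small enlargements of $D$.

A set of media is called \emph{$k$-admissible}, $k\ge3$, if it is bounded in $C^k$ and its closure in $C^2$ consists of simple media. Constants are uniform on such a set, and $\omega$ is always large. The letter $A$ denotes exponents which depend only on $d$.

Put $l=(1-r^2)^{1/2}$ and
\[
\Sigma=\{(x,y)\in\partial D\times\partial D:\ |x-y|\ge l\}.
\]
This set is connected. If $x,y\in\partial D$ and $|x-y|<2l$, then $\gamma_{xy}$ is a chord which misses $K$. For $q$ supported in $K$, let $I_sq(x,y)=\int_{\gamma_{xy}}q\,|dx|$. This is the derivative of $\tau_s(x,y)$ with respect to $s$ in the direction $q$. Santal\'o's formula reads
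\begin{equation}\label{sant}
\int I_sq\,d\mu=|\Sp|\int q\,s^{d-1}dx,
\end{equation}
where $\mu$ is the Liouville measure on the rays in $D$. Its mass does not depend on $s$. On $\Sigma$ it is comparable with $dx\,dy$.

Let $R_s$ be the outgoing inverse of $-\Delta-\omega^2s^2$ and let $G_s$ be its kernel. For $s\equiv1$ we write $R^0$ and $G^0$. For a nontrapping medium and any ball $B$,
\begin{equation}\label{res}
\|R_sg\|_{L^2(B)}\le C\omega^{-1}\|g\|_{L^2},\qquad \supp g\subset B,
\end{equation}
see \cite{Bu,GSW}. The estimate is uniform on $C^2$-compact sets of nontrapping media, because its proof by contradiction with defect measures allows $s$ to vary along a $C^2$-convergent sequence. By elliptic regularity, on bounded sets $R_s$ is also $O(\omega^A)$ from $L^\infty$ to $L^\infty$ and from $H^{-1}$ to $H^1$.

The next two lemmas are proved in Section 4.

\begin{lem}\label{wkb}
For every $N$ there is $k$ such that, on a $k$-admissible set, for $x\in\bar D$, $y\in\partial D$ and $|x-y|\ge1-r$,
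\begin{equation}\label{go}
G_s(x,y)=\kappa\,\omega^{\frac{d-3}2}e^{i\omega\tau_s(x,y)}\Big(\sum_{j<N}(i\omega)^{-j}a_j(x,y)+O(\omega^{-N})\Big).
\end{equation}
Here $\kappa\ne0$ depends only on $d$, the $a_j$ are real, and $a_0\ge c>0$. If $x\in\partial D$ and $|x-y|<2l$, then $\tau_s$ and $a_j$ are the same as for $s\equiv1$.

For $s_t=s+tq$ with $\supp q\subset K$, $\|q\|_{C^k}\le1$ and $|t|$ small, the functions $\tau_{s_t}$ and $a_j$ are bounded in $C^N$ jointly in $(t,x,y)$.
\end{lem}

Fix $r<r_1<r_2<1$ and write $\hat x=x/|x|$. There is $c_0>0$ such that $(x-z)\cdot\hat x\ge2c_0|x-z|$ whenever $z\in K$ and $|x|\ge r_2$. Choose $\chi_0\in C^\infty(\R)$ which vanishes on $(-\infty,c_0/2]$ and equals $1$ on $[c_0,\infty)$. With $c_\omega=\frac i2(2\pi)^{1-d}\omega^{d-2}$, set
\[
\mathcal Nf(x,y)=c_\omega^2\iint\chi_0(\theta\cdot\hat x)\chi_0(-\theta'\cdot\hat y)\,e^{i\omega(\theta\cdot x-\theta'\cdot y)}f(\theta,\theta')\,d\theta\,d\theta'.
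\]

\begin{lem}\label{far}
Uniformly on $C^2$-compact sets of nontrapping media,
\begin{equation}\label{near}
G_s-G^0=\mathcal Nf+O(\omega^{-\infty}),\qquad r_2\le|x|,|y|\le1 .
\end{equation}
For every $g\in L^2(\Sp\times\Sp)$ and $\varrho\in[r_2,1]$,
\begin{equation}\label{Nb}
\sup|\mathcal Ng|\le C\omega^{2d-4}\|g\|_{L^2},\qquad
\|\mathcal Ng\|_{L^2(\partial D\times\{|y|=\varrho\})}\le C\omega^{d-3}\|g\|_{L^2}.
\end{equation}
\end{lem}

\section{Reconstruction algorithms}

Primes denote noisy data. Both algorithms first compute an approximation $G'$ to $G_s$ on $\Sigma$, and then continue in the same way. If $G_s$ is measured directly, with point sources and receivers, only the common part is needed.

\begin{algo}[$\Phi'\longrightarrow f'\longrightarrow G'$]
Let $\Phi^e$ be the outgoing exterior Dirichlet-to-Neumann map for $s\equiv1$, and let $e_\theta=e^{i\omega\theta\cdot x}$. Solve
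\begin{equation}\label{bie}
(\Phi'-\Phi^e)\psi=(\partial_\nu-\Phi^e)e_{\theta'}\quad\text{on }\partial D,
\end{equation}
and put
\begin{equation}\label{fb}
f'(\theta,\theta')=\int_{\partial D}\Big(\psi\,\partial_\nu e_{-\theta}-e_{-\theta}\big(\Phi^e(\psi-e_{\theta'})+\partial_\nu e_{\theta'}\big)\Big).
\end{equation}
Then apply Algorithm 2.
\end{algo}

\begin{algo}[$f'\longrightarrow G'$]
Put $G'=G^0+\mathcal Nf'$ on $\Sigma$.
\end{algo}

The a priori information is that $s$ belongs to the convex set
\[
\mathcal C=\{s:\ \supp(s-1)\subset K,\quad s\ge1/M,\quad\|s-1\|_{H^m(\R^d)}\le M\},
\]
where $m$ and $M$ are known.

\begin{algos}[$G'\longrightarrow s_{appr}$]\

{\bf A.} Compute the complex phase
\begin{equation}\label{F}
F'=|x-y|+(i\omega)^{-1}\log(G'/G^0)\quad\text{on }\Sigma .
\end{equation}
The logarithm is the continuous branch which is principal where $|x-y|=l$. We write $F(s)$ for the function \eqref{F} formed with $G_s$ in place of $G'$.

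{\bf B.} Let $s_0$ minimize $\int_D\sigma^d\,dx$ among all $\sigma\in\mathcal C$ such that
\begin{equation}\label{lp}
\int_\gamma\sigma\,|dx|\ge\Ree F'(x,y)-\omega^{-1}
\end{equation}
for every $(x,y)\in\Sigma$ and every curve $\gamma$ in $\bar D$ from $x$ to $y$.

{\bf C.} Given $s_j$, let $s_{j+1}$ be any minimizer over $\sigma\in\mathcal C$ of
\begin{equation}\label{gn}
\big\|F(s_j)+DF(s_j)(\sigma-s_j)-F'\big\|_{L^2(\Sigma)},
\end{equation}
where, by the resolvent identity,
\begin{equation}\label{DF}
DF(s)q\,(x,y)=\frac{2\omega}{i\,G_s(x,y)}\int s(z)q(z)\,G_s(x,z)G_s(z,y)\,dz .
\end{equation}

{\bf D.} Put $s_{appr}=s_J$, where $J$ is the least integer with $(3/2)^J\ge2m+1$.
\end{algos}

The constraints \eqref{lp} are linear in $\sigma$, so steps B and C are convex problems. Their number does not depend on $\omega$.

\section{Derivation of the formulas of Sections 2 and 3}

\begin{proof}[Proof of Lemma \ref{wkb}]
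Choose $\eta<(1-r)/2$ so small that all the media are simple on the ball of radius $1+3\eta$. In this ball solve, along the rays issuing from $y$, the real equations
\[
2\nabla\tau_s\cdot\nabla a_j+a_j\Delta\tau_s=-\Delta a_{j-1},\qquad a_{-1}=0,\quad j<N',
\]
where $N'$ is much larger than $N$. For $|x-y|\le2\eta$ we take for $a_j$ the coefficients of the Hankel expansion of $G^0$, which are real. The statements on $\tau_s$ and $a_j$ follow from the inverse function theorem and the dependence of ordinary differential equations on parameters.

Let $v$ equal $G^0(\cdot,y)$ for $|x-y|\le\eta$, and equal the expansion \eqref{go} with $N'$ terms for $|x-y|\ge2\eta$. Join the two by a partition of unity, and cut $v$ off in the shell $1+2\eta<|x|<1+3\eta$. Then
\[
(-\Delta-\omega^2s^2)v=\delta_y+g_1+g_2 .
\]
Here $g_1=O(\omega^{A-N'})$. The term $g_2=e^{i\omega\tau_s}b$ is supported in the shell, and $b=O(\omega^A)$ in $C^{N'}$.

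A ray which has left $\bar D$ moves outwards, so $\hat x\cdot\nabla_x\tau_s\ge0$ in the shell. Hence, for $z\in\bar D$, the radial derivative of $x\mapsto|x-z|+\tau_s(x,y)$ is bounded below by a positive constant there. Integration by parts gives $R^0g_2=O(\omega^{A-N'})$ on $\bar D$. Finally,
\[
G_s(\cdot,y)=v-R_sg_1-R^0g_2-R_sWR^0g_2,
\]
and $W$ is supported in $K$. The $L^\infty$ bound for $R_s$ gives \eqref{go}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{far}]
We have $(G^0-\overline{G^0})(x,z)=c_\omega\int e^{i\omega\theta\cdot(x-z)}d\theta$. The two stationary points $\theta=\pm(x-z)/|x-z|$ produce the complete asymptotic expansions of $G^0$ and $-\overline{G^0}$, respectively. For $z\in K$ and $r_2\le|x|\le1$, the factor $\chi_0(\theta\cdot\hat x)$ equals $1$ near the first point and $0$ near the second. Thus
\[
G^0(x,z)=c_\omega\int\chi_0(\theta\cdot\hat x)e^{i\omega\theta\cdot(x-z)}d\theta+O(\omega^{-\infty}).
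\]
Let $T=W+WR_sW$, which is $O(\omega^3)$ on $L^2(K)$. Then $R_s-R^0=R^0TR^0$ and $f(\theta,\theta')=\int e_{-\theta}\,Te_{\theta'}$. Inserting the last formula for both factors $R^0$ gives \eqref{near}.

The first bound in \eqref{Nb} is immediate. On a product of two spheres, the mixed Hessian of $\theta\cdot x$ is nondegenerate where $\theta\cdot x\ne0$. So the kernel $\chi_0(\theta\cdot\hat x)e^{i\omega\theta\cdot x}$ defines an operator of norm $O(\omega^{(1-d)/2})$ on $L^2$, see \cite[Ch.~IX, \S1]{St}. This gives the second bound.
\end{proof}

For exact data, \eqref{bie} says that $\psi^+-e_{\theta'}$ is outgoing, and \eqref{fb} is Green's formula applied to \eqref{f}. By the jump relation, $(\Phi-\Phi^e)^{-1}$ is the single layer operator with kernel $G_s$. Its norm from $H^{-1/2}$ to $H^{1/2}$ is $O(\omega^A)$, and so is the norm of $\Phi^e$ from $H^{1/2}$ to $H^{-1/2}$. A Neumann series therefore gives, with a larger $A$,
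\begin{equation}\label{dn}
\|f'-f\|_{L^2}\le C\omega^A\delta_1\quad\text{if}\quad\delta_1:=\|\Phi'-\Phi\|_{H^{1/2}\to H^{-1/2}}\le c\,\omega^{-A}.
\end{equation}
The distance to the Dirichlet spectrum does not enter these constants.

\section{Estimates for the phase}

In this section $k$ is a large integer depending only on $d$, and $s$ ranges over a $k$-admissible set. The function $q\in C^k$ is real and supported in $K$. Sobolev norms of $q$ are taken on $\R^d$.

The first lemma is a known property of the ray transform.

\begin{lem}\label{xray}
$\|q\|_{H^{-1/2}}\le C\|I_sq\|_{L^2(\Sigma)}$.
\end{lem}

\begin{proof}
We use the following facts about simple metrics, see \cite{Mu,SU04,SU05}. The normal operator $N_s=I_s^*I_s$ is a pseudodifferential operator of order $-1$ in $D$ with positive principal symbol. It is injective on $L^2(K)$. Each of its symbol seminorms involves finitely many derivatives of the metric and depends continuously on them.

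G\aa rding's inequality gives $\|q\|^2_{H^{-1/2}}\le C(\|I_sq\|^2_{L^2}+\|q\|^2_{H^{-1}})$. Suppose that the lemma fails. Then there are $s_j\to s$ in $C^{k-1}$ and $q_j$ of norm $1$ in $H^{-1/2}$ with $\|I_{s_j}q_j\|_{L^2}\to0$. A subsequence of $q_j$ converges in $H^{-1}$ to some $q\ne0$ supported in $K$, and $N_sq=0$ in $D$. By ellipticity $q\in L^2$, which contradicts injectivity.
\end{proof}

The function $G_s$ is very sensitive to $s$: each derivative with respect to $s$ costs a factor $\omega$. The next lemma shows that $F$ does not have this defect.

\begin{lem}\label{smooth}
The function $F(s)$ is well defined. Uniformly on $\Sigma$,
\begin{gather}
|\Ree F(s)-\tau_s|\le C\omega^{-2},\label{F0}\\
|DF(s)q-I_sq|\le C\omega^{-1}\|q\|_{C^k},\label{F1}\\
|D^2F(s)[q,q]|\le C\|q\|_{C^k}^2.\label{F2}
\end{gather}
\end{lem}

\begin{proof}
Let $\|q\|_{C^k}=1$ and $s_t=s+tq$ for $|t|\le t_0$. If $t_0$ is small, these media form a $k$-admissible set. Let $\Lambda_t$ be the principal logarithm of the quotient of the sums in \eqref{go} for $s_t$ and for $s\equiv1$. Lemma \ref{wkb} gives
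\[
F(s_t)=\tau_{s_t}+(i\omega)^{-1}\Lambda_t+\rho_t,\qquad\rho_t=O(\omega^{-N}).
\]
This is the required branch, since $\tau_{s_t}=|x-y|$ and $\Lambda_t=0$ where $|x-y|=l$. We have $\Imm\Lambda_t=O(\omega^{-1})$, which proves \eqref{F0}.

The first three $t$-derivatives of $\tau_{s_t}$ and $\Lambda_t$ are bounded. By the resolvent identity, those of $G_{s_t}$ are $O(\omega^A)$ on $\Sigma$. Since $|G_{s_t}|\ge c\,\omega^{(d-3)/2}$ there, we get $\partial_t^3\rho_t=O(\omega^A)$, where $A$ does not depend on $N$. Landau's inequality on $[-t_0,t_0]$ now gives
\[
|\partial_t\rho_t|+|\partial_t^2\rho_t|\le C\big(\omega^{-N}+\omega^{(2A-N)/3}\big)\le C\omega^{-1}
\]
if $N\ge2A+3$. Since $\partial_t\tau_{s_t}=I_sq$ at $t=0$, both \eqref{F1} and \eqref{F2} follow.
\end{proof}

Estimate \eqref{F1} is of no use for rapidly oscillating $q$, where diffraction matters. The quadratic forms of $DF(s)$ and $I_s$ can nevertheless be compared with no loss of derivatives.

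\begin{lem}\label{lin}
We have
\begin{equation}\label{key}
\|q\|^2_{H^{-1/2}}\le C\big(\|DF(s)q\|^2_{L^2(\Sigma)}+\omega^{-1}\|q\|^2_{L^2}\big).
\end{equation}
Consequently, for every $m\ge0$,
\begin{equation}\label{key2}
\|q\|_{H^{-1/2}}\le C_m\big(\|DF(s)q\|_{L^2(\Sigma)}+\omega^{-m-1/2}\|q\|_{H^m}\big).
\end{equation}
\end{lem}

\begin{proof}
Put $u=\kappa^{-1}\omega^{(3-d)/2}G_s$, which is symmetric in its two arguments. Choose a smooth function $0\le\chi\le1$ on $\partial D\times\partial D$, supported in $\Sigma$ and equal to $1$ for $|x-y|\ge3l/2$. Define
\[
Q_\omega(q)=\int_\Sigma\chi\,|u(x,y)|^2\,|DF(s)q|^2\,dx\,dy\le C\|DF(s)q\|_{L^2(\Sigma)}^2 .
\]
Since $p=sq$ is real, \eqref{DF} gives $Q_\omega(q)=\iint\Ree\mathcal K_\omega(z,z')\,p(z)p(z')\,dz\,dz'$, where
\[
\mathcal K_\omega=4|\kappa|^2\omega^{d-1}\iint\chi(x,y)\,u(x,z)\overline{u(x,z')}\,u(y,z)\overline{u(y,z')}\,dx\,dy,\qquad z,z'\in K .
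\]

\emph{The phase.} Write $z'=z+t\theta$ with $t=|z-z'|$, and for $x\in\partial D$ let
\[
\varphi(x)=\frac{\tau_s(x,z)-\tau_s(x,z')}t=-\int_0^1\theta\cdot\nabla_z\tau_s(x,z+\beta t\theta)\,d\beta .
\]
This function is regular in $(x,z,\theta,t)$ up to $t=0$.

Let $t>0$. At a critical point of $\varphi$, the outward unit vectors $\nabla_x\tau_s(x,z)$ and $\nabla_x\tau_s(x,z')$ have the same tangential part, so they are equal. Hence there are exactly two critical points $x_\pm$, the ends of the ray through $z$ and $z'$. They are the maximum and the minimum, and the critical values are $\pm\tau_s(z,z')/t$.

Both points are nondegenerate. Indeed, the ray is transversal to $\partial D$, so $t$ times the Hessian of $\varphi$ is equivalent to the difference of the second fundamental forms of the geodesic spheres centred at $z$ and $z'$. A null vector would give a nonzero Jacobi field vanishing at both $z$ and $z'$, which is excluded.

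For $t=0$ we have $\varphi(x)=-s(z)\,\theta\cdot\xi(x)$, where $\xi(x)$ is the direction at $z$ of the ray coming from $x$. The map $\xi:\partial D\to\Sp$ is a diffeomorphism, so again there are just two critical points, both nondegenerate. By compactness, all these statements are uniform in $z,z'$ and $s$.

The phase of $\mathcal K_\omega$ is $\omega t(\varphi(x)+\varphi(y))$. Its critical points $(x_+,x_+)$ and $(x_-,x_-)$ lie outside $\supp\chi$. At the other two, $(x_\pm,x_\mp)$, both the critical value and the signature of the Hessian are zero.

\emph{The kernel.} Take $N\ge d$ in \eqref{go}. The remainder there contributes $O(\omega^{-1})$ to $\mathcal K_\omega$. The remaining amplitude is $b_0+i\omega^{-1}b_1+O(\omega^{-2})$, with derivatives, where $b_0$ and $b_1$ are real.

Apply the stationary phase formula \cite[Theorem 7.7.5]{H} in $2(d-1)$ variables with the parameter $\omega t\ge1$. For a real phase and a real amplitude, its first correction is $i$ times a real number. Therefore both terms of relative orders $(\omega t)^{-1}$ and $\omega^{-1}$ are purely imaginary, and
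\[
\Ree\mathcal K_\omega=t^{1-d}w(z,z')+O\big(t^{1-d}(\omega t)^{-2}\big)+O(\omega^{-1}),\qquad\omega t\ge1 .
\]
Here $w$ is bounded and does not depend on $\omega$. For $\omega t\le1$ we use $|\mathcal K_\omega|\le C\omega^{d-1}$.

Let $Q_\infty$ be the form obtained by replacing $\Ree\mathcal K_\omega$ with $t^{1-d}w$. Since
\[
\int_0^{1/\omega}(\omega^{d-1}+t^{1-d})\,t^{d-1}dt+\int_{1/\omega}^\infty(\omega t)^{-2}dt\le C\omega^{-1},
\]
Schur's test gives
\begin{equation}\label{QQ}
|Q_\omega(q)-Q_\infty(q)|\le C\omega^{-1}\|q\|^2_{L^2}.
\end{equation}

\emph{The limit form.} Fix $s$ and $q$, and let $\omega\to\infty$. By \eqref{go}, \eqref{F1} and \eqref{QQ},
\[
Q_\infty(q)=\int_\Sigma\chi\,a_0^2\,|I_sq|^2\ge c\|I_sq\|^2_{L^2(\Sigma)},
\]
because $\chi=1$ on the support of $I_sq$. Lemma \ref{xray} and \eqref{QQ} now prove \eqref{key}.

For $L\ge1$ we have $\|q\|^2_{L^2}\le L\|q\|^2_{H^{-1/2}}+L^{-2m}\|q\|^2_{H^m}$. Taking $L=\omega/(2C)$, with $C$ from \eqref{key}, we obtain \eqref{key2}.
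\end{proof}

\section{Lipschitz stability and convergence of Algorithms 1 and 2}

Let $k$ be as in Section 5 and put $m_0=4(k+d)+2$. Fix $m\ge m_0$ and $M$. Let $\mathcal S\subset\mathcal C$ be any set of simple media which is compact in $C^2$. The constants $c$, $C$ and $\omega_0$ below depend only on $d,r,m,M$ and $\mathcal S$. The algorithms themselves do not use $\mathcal S$.

\begin{theo}[Reconstruction from the Green function]\label{T1}
Let $s\in\mathcal S$ and $\omega\ge\omega_0$. Let $G'$ be continuous on $\Sigma$, with $|G'/G_s-1|\le1/2$, and put $\varepsilon=\|G'/G_s-1\|_{L^2(\Sigma)}$. Then steps A--D are well defined, and
\begin{align}
\|s_{appr}-s\|_{H^{-1/2}}&\le C\big(\omega^{-1}\varepsilon+\omega^{-m-1/2}\big),\label{m1}\\
\|s_{appr}-s\|_{L^2}&\le C\big(\omega^{-1/2}\varepsilon+\omega^{-m}\big),\label{m2}\\
\|s_{appr}-s\|_{L^\infty}&\le C\big(\omega^{(d-1)/2}\varepsilon+\omega^{d/2-m}\big).\label{m3}
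\end{align}
\end{theo}

\begin{theo}[Algorithms 1 and 2]\label{T2}
Let $s\in\mathcal S$ and $\omega\ge\omega_0$.

{\rm(a)} If $\delta_2=\|f'-f\|_{L^2}\le c\,\omega^{(5-3d)/2}$, then the output of Algorithm 2 satisfies \eqref{m1}--\eqref{m3} with $\varepsilon=\omega^{(d-3)/2}\delta_2$. In particular \eqref{intro} holds.

{\rm(b)} If $\Phi$ is defined and $\delta_1=\|\Phi'-\Phi\|_{H^{1/2}\to H^{-1/2}}\le c\,\omega^{-A}$, then the output of Algorithm 1 satisfies \eqref{m1}--\eqref{m3} with $\varepsilon=\omega^A\delta_1$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{T1} ($G'\longrightarrow F'$)]
The set $\mathcal S$ is $k$-admissible, so $F(s)$ is defined. The function $G'/G_s$ has a principal logarithm, whose imaginary part is at most $\pi/6$ in modulus. Adding $(i\omega)^{-1}$ times this logarithm to $F(s)$ gives the branch required in \eqref{F}. That branch is unique because $\Sigma$ is connected. With \eqref{F0} we get
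\begin{equation}\label{noise}
\|F'-F(s)\|_{L^2(\Sigma)}\le2\varepsilon/\omega,\qquad|\Ree F'-\tau_s|\le1/\omega .
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} ($F'\longrightarrow s_0$)]
By \eqref{noise}, the true medium satisfies \eqref{lp}. Since $\mathcal C$ is compact in $C^0$, a minimizer $s_0$ exists, and $\int_Ds_0^d\le\int_Ds^d$.

Apply \eqref{lp} to $s_0$ along the rays of $s$. This gives $I_s(s_0-s)\ge-2/\omega$ on $\Sigma$, and the other rays miss $K$. By \eqref{sant},
\[
\int(s_0-s)\,s^{d-1}dx\ge-C/\omega .
\]
For $a,b\ge1/M$ we have $a^d\ge b^d+d\,b^{d-1}(a-b)+c(a-b)^2$. Taking $a=s_0$ and $b=s$ and integrating over $D$, we obtain
\begin{equation}\label{init}
\|s_0-s\|_{L^2}\le C\omega^{-1/2}.
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} ($s_0\longrightarrow s_{appr}$)]
Let $\mathcal U$ consist of the elements of $\mathcal C$ within a small fixed $C^2$-distance of $\mathcal S$. This set is $k$-admissible. Since $m\ge m_0$, interpolation gives
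\begin{equation}\label{interp}
\|\sigma-s\|_{C^k}\le C\|\sigma-s\|_{H^{-1/2}}^{3/4},\qquad\sigma\in\mathcal C .
\end{equation}

Put $e_j=\|s_j-s\|_{H^{-1/2}}$ and $\beta=\omega^{-1}\varepsilon+\omega^{-m-1/2}$. Note that $\beta\le C/\omega$. We prove by induction that
\begin{equation}\label{ind}
e_j\le C_j\big(\omega^{-\frac12(3/2)^j}+\beta\big),\qquad0\le j\le J .
\end{equation}
The case $j=0$ is \eqref{init}.

Assume \eqref{ind} for some $j$. For large $\omega$, \eqref{interp} shows that the segment from $s$ to $s_j$ lies in $\mathcal U$. So $F(s_j)$ is defined, and a minimizer $s_{j+1}$ exists by compactness. By \eqref{F2}, \eqref{interp} and \eqref{noise}, the value of \eqref{gn} at $\sigma=s$ is at most $Ce_j^{3/2}+2\varepsilon/\omega$. Its value at $s_{j+1}$ is no larger. Subtracting the two residuals gives
\[
\|DF(s_j)(s_{j+1}-s)\|_{L^2(\Sigma)}\le C\big(e_j^{3/2}+\varepsilon/\omega\big).
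\]
Apply \eqref{key2} at the medium $s_j$, using $\|s_{j+1}-s\|_{H^m}\le2M$. We get $e_{j+1}\le C(e_j^{3/2}+\beta)$, which proves \eqref{ind} for $j+1$.

For $j=J$, \eqref{ind} gives \eqref{m1}. Estimates \eqref{m2} and \eqref{m3} follow by splitting the Fourier transform of $s_J-s$ at $|\xi|=\omega$, with \eqref{m1} for the low frequencies and the $H^m$ bound for the high ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{near}, $G'-G_s=\mathcal N(f'-f)+O(\omega^{-\infty})$ on $\Sigma$. By \eqref{go}, $|G_s|\ge c\,\omega^{(d-3)/2}$ there. So \eqref{Nb} gives
\begin{align*}
\sup_\Sigma|G'/G_s-1|&\le C\omega^{(3d-5)/2}\delta_2+O(\omega^{-\infty}),\\
\|G'/G_s-1\|_{L^2(\Sigma)}&\le C\omega^{(d-3)/2}\delta_2+O(\omega^{-\infty}).
\end{align*}
Part (a) now follows from Theorem \ref{T1}. Part (b) follows from (a) and \eqref{dn}.
\end{proof}

\begin{rem}
Let $s,\tilde s\in\mathcal S$ have amplitudes $f,\tilde f$. We may regard $\tilde f$ as exact data for $\tilde s$ and as noisy data for $s$. Hence \eqref{intro} holds with $\tilde s,\tilde f$ in place of $s_{appr},f'$ when the noise condition is met. When it is not met, we use the boundedness of $\mathcal S$. In all cases,
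\[
\|\tilde s-s\|_{L^2}\le C\big(\omega^{(3d-5)/2}\|\tilde f-f\|_{L^2}+\omega^{-m}\big).
\]
For $d=2$, \eqref{m3} shows that the noise contributes $O(E\delta_2)$ to the uniform error in $V$. This is the Lipschitz constant found in \cite{NS} for weak scatterers.
\end{rem}

\begin{rem}\label{sharp}
The term $\omega^{-m}$ is optimal. Take $0\ne\zeta\in C_0^\infty(K)$ and $s=1+c\,\omega^{-m}\zeta\cos(3\omega x_1)$, with $c$ small. These media lie in $\mathcal C$ when $M>1$, and they tend to $1$ in $C^2$. The Fourier transform of $s-1$ is $O(\omega^{-\infty})$ on $|\xi|\le2\omega$. So the part of $f$ which is linear in $s-1$ is negligible, and \eqref{res} gives $f=O(\omega^{3-2m})$. On the other hand, $\|s-1\|_{L^2}\ge c'\omega^{-m}$. Thus no estimate with Lipschitz constant $C\omega^b$, $b<m-3$, can have an error term $o(\omega^{-m})$.
\end{rem}

\section{Media with caustics}

Along the flow of $|\xi|^2-s^2$ on its zero set, the second derivative of $|x|^2$ equals $8s(s+x\cdot\nabla s)$. So under \eqref{herg} the medium is nontrapping and the spheres centred at $0$ are strictly convex. Conjugate points may occur. In this section $h=1/\omega$, and an asterisk marks objects belonging to a fixed medium $s_*$.

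\begin{theo}[Stability for $d\ge3$]\label{T3}
Let $d\ge3$. Let $\mathcal H$ be a set of media, bounded in $C^\infty$, which satisfy $s+x\cdot\nabla s\ge1/M$. Fix $s_*\in\mathcal H$, an integer $N$ and $0<\vartheta<1$. There are $\delta_0,\omega_0,C>0$ such that, for $s\in\mathcal H$ and $\omega\ge\omega_0$,
\[
\delta:=\omega^{d-2}\|f-f_*\|_{L^2}\le\delta_0\quad\Longrightarrow\quad
\|s-s_*\|_{C^N}\le C\big((\delta/\omega)^\vartheta+\omega^{-N}\big).
\]
\end{theo}

\begin{theo}[Instability for $d=2$]\label{T4}
Let $d=2$. There is a smooth medium $s_*$ satisfying \eqref{herg}, as close to $1$ in $C^1$ as we wish, with the following property. For every $B\ge2$ there are media $s_\omega$ with amplitudes $f_\omega$ at frequency $\omega$, such that $s_\omega\to s_*$ in $C^\infty$ as $\omega\to\infty$ and
\[
\|s_\omega-s_*\|_{L^2}\ge c\,\omega^{-B},\qquad\sup|f_\omega-f_*|\le C\omega^{3-2B}.
\]
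\end{theo}

Since $B$ is arbitrary, Theorem \ref{T4} rules out every estimate of the form $\|s-s_*\|_{L^2}\le C\omega^b\|f-f_*\|^\vartheta+O(\omega^{-\infty})$ with $\vartheta>1/2$.

Let $\mathcal L$ be the compact connected set of oriented lines which meet the ball $|x|\le r_1$. Write $Iq(\ell)=\int q\,|dx|$, where the integral is over the ray of $s_*$ entering $D$ along $\ell$. The proof of Theorem \ref{T3} uses two known results for $d\ge3$.

First, a smooth medium with the same exit points and exit directions as $s_*$ is equal to $s_*$. This is the global lens rigidity theorem of \cite{SUV}, applied to the foliation by spheres.

Second, there is $j$ such that
\begin{equation}\label{uv}
\|q\|_{L^2}\le C\|Iq\|_{H^j(\mathcal L)},\qquad q\in C^\infty,\quad\supp q\subset K .
\end{equation}
Indeed, the main theorem of \cite{UV} applies to a function supported on the inner side of a strictly convex sphere. It bounds the $H^{j-1}$ norm of this function in a thin layer by the $H^j$ norm of its ray transform. The thickness of the layer is locally uniform in the radius. Apply this to successive cutoffs of $q$, using that $I$ is bounded on each $H^j$. After finitely many layers only a small ball about $0$ remains. This ball is simple, and there the estimate of \cite{Mu,SU04} applies.

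\begin{proof}[Proof of Theorem \ref{T3}]
We may assume that $\mathcal H$ is closed and convex. Put $q=s-s_*$ and fix a large integer $N'$.

\emph{Beams.} For $\ell\in\mathcal L$, let $v_s$ be a Gaussian beam of high order \cite{Ra} along the ray of $s$ which enters along $\ell$. Locally along the ray,
\[
v_s=h^{(1-d)/4}\,b_s\,e^{i\Theta_s/h}.
\]
Here $b_s\ne0$ on the ray, $\nabla\Theta_s$ equals the momentum on the ray, and $\Imm\Theta_s$ is comparable with the squared distance to the ray. The Taylor coefficients of $\Theta_s$ and $b_s$ solve ordinary differential equations along the ray. We give them initial values which are smooth in $\ell$ and independent of $s$. Then $\Theta_s$ and $b_s$ depend smoothly on $\ell$. For some $k=k(N')$, they also have two uniformly bounded derivatives with respect to $s\in C^k$, with values in $C^2$.

Switch the beam on by a cutoff on its incoming part in the shell $r_2<|x|<1$, and switch it off outside $\bar D$. The first cutoff produces a source $g$ in the shell, independent of $s$, with $\|g\|_{L^2}\le C\omega$. The second has a negligible effect on $\bar D$, exactly as in the proof of Lemma \ref{wkb}. Thus $R_sg=v_s+O(h^{N'})$ on $\bar D$. Lemma \ref{far} gives
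\begin{equation}\label{beam}
\|v_s-v_*\|_{L^2(\partial D)}\le C(\delta+h^{N'}).
\end{equation}
Only the outgoing parts of the beams meet $\partial D$. They do so transversally, and their norms there are bounded above and below.

\emph{The medium $s$ is close to $s_*$.} Suppose that $\omega_n\to\infty$, that $s_n\to s\ne s_*$ in $C^\infty$, and that $\delta\le\delta_0$ along the sequence. By lens rigidity, for some $\ell$ the rays of $s$ and $s_*$ have different exit points or different exit directions. The traces of $v_{s_n}$ and $v_*$ are then asymptotically orthogonal. This contradicts \eqref{beam} if $\delta_0$ is small. By compactness of $\mathcal H$, we conclude that $\|q\|_{C^k}$ is as small as we wish when $\delta\le\delta_0$ and $\omega$ is large. This step is of the same nature as the theorem of \cite{Ni}.

\emph{Unwrapping the phase.} Let $x_*$ be the exit point of the ray of $s_*$. Put $\Xi=\The_s-\Theta_*$, where $\The_s:=\Theta_s$, and set
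\[
X(\ell)=h^{-1}|\Xi(x_*)|+h^{-1/2}|\nabla_{\partial D}\Xi(x_*)| .
\]
This function is continuous on $\mathcal L$ and vanishes on the lines which miss $K$. In local coordinates on $\partial D$ write $x=x_*+h^{1/2}y$. For $|y|\le1$ we have $|v_*|\ge c\,h^{(1-d)/4}$ and
\[
v_s/v_*=\exp\big(ih^{-1}\Xi(x_*)+ih^{-1/2}\nabla_{\partial D}\Xi(x_*)\cdot y+O(\|q\|_{C^k})\big).
\]
Recall that $|e^z-1|\ge c|z|$ for $|z|\le3$. So whenever $X(\ell)\le1$, \eqref{beam} implies
\begin{equation}\label{X}
X(\ell)\le C\big(\delta+\|q\|_{C^k}+h^{N'}\big)\le1/2 .
\end{equation}
As $\mathcal L$ is connected, \eqref{X} holds for every $\ell$.

Differentiate the eikonal equation for $s_*+tq$ at $t=0$. On the ray of $s_*$, the derivative of $\partial_t\Theta$ with respect to Euclidean arc length is $q$. Hence $\Xi(x_*)=Iq(\ell)+O(\|q\|_{C^k}^2)$. For $Y=\sup|Iq|$ we obtain
\begin{equation}\label{Y}
Y\le C\big(h\delta+h\|q\|_{C^k}+\|q\|^2_{C^k}+h^{N'}\big).
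\end{equation}

\emph{Conclusion.} Both $q$ and $Iq$ are bounded in $C^\infty$. By \eqref{uv} and interpolation, $\|q\|_{C^n}\le C_{n,a}Y^a$ for every $n$ and every $a<1$. Choose $a>1/2$ with $1/(1-a)\ge N'$.

Since $Y$ is small, the term $CY^{2a}$ in \eqref{Y} is absorbed by the left side. Also $ChY^a\le Y/4+C'h^{N'}$. Therefore $Y\le C(h\delta+h^{N'})$, and $\|q\|_{C^N}\le CY^\vartheta$ completes the proof if $N'\vartheta\ge N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Dilations change neither \eqref{herg} nor the form of the estimates, so we may assume that $K\supset[-4,4]^2$. Take $\chi\in C_0^\infty(-4,4)$ equal to $1$ on $[-3,3]$. For small $a>0$ put
\[
s_*^2=1+\chi(x_1)\chi(x_2/a)\big(\sech^2x_2-1\big).
\]
Then $\|s_*-1\|_{C^1}=O(a)$, so \eqref{herg} holds.

On $\Omega=(-3,3)\times(-3a,3a)$ the metric is $\sech^2x_2\,|dx|^2$. This is the round metric of $\mathbb S^2$ in Mercator coordinates, and there \eqref{eq} becomes $(\Delta_{\mathbb S^2}+\omega^2)u=0$. Near $(-\pi/2,0)$ the antipodal map is $\iota(x)=(x_1+\pi,-x_2)$.

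Let $\zeta\ne0$ be real, smooth and supported in a small disc about $(-\pi/2,0)$. Fix an integer $n\ge2$ and put
\[
\lambda=\omega^{1/n},\qquad p_1=\zeta\cos(\lambda x_2),\qquad p_2=p_1\circ\iota^{-1},\qquad p=p_1-p_2 .
\]
Let $\langle\cdot,\cdot\rangle$ be the inner product with measure $s_*^2dx$. We claim that
\begin{equation}\label{claim}
\langle pu,v\rangle=O(h^\infty)
\end{equation}
uniformly over all solutions $u,v$ of \eqref{eq} in $\Omega$, with $s=s_*$, of norm at most $1$ in $L^2(\Omega)$. We use the standard semiclassical calculus \cite{Z}, and write $P=-h^2\Delta-s_*^2$.

\emph{Decomposition.} Write $1=c_++c_-+c_0+c_\infty$ with smooth functions of $\xi$, as follows:
\begin{itemize}
\item $c_\pm$ is supported near $(\pm1,0)$;
\item $c_0$ has compact support in $\{\xi_2\ne0\}$;
\item $c_\infty$ vanishes near the circle $|\xi|=1$.
\end{itemize}
Then shrink $\supp\zeta$ so that $P$ is elliptic on $\supp\zeta\times\supp c_\infty$. Let $\tilde\zeta\in C_0^\infty$ equal $1$ near $\supp\zeta$ and have slightly larger support. Put $T_j=p_1c_j(hD)\tilde\zeta$, and let $T_j^\iota$ be its conjugate by $\iota$. Then $p_1=\sum T_j$ and $p_2=\sum T_j^\iota$. By ellipticity, $T_\infty u$ and $T_\infty^\iota u$ are $O(h^\infty)$.

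\emph{Rays which cross the channel.} The number $\langle T_0u,v\rangle$ is a sum of two terms $\int e^{\pm i\lambda x_2}(Zu)\bar v\,dx$. Here $Z$ is a pseudodifferential operator whose symbol $z$ lies in a bounded subset of $C_0^\infty(\Omega\times\{\xi_2\ne0\})$. Let $Z_1$ have the symbol $z/(\pm2\xi_2+h\lambda)$, with kernel compactly supported in $\Omega\times\Omega$. Since $h\le\lambda^{-1}$,
\begin{align*}
[P,e^{\pm i\lambda x_2}Z_1]&=e^{\pm i\lambda x_2}\big([P,Z_1]+h\lambda(\pm2hD_2+h\lambda)Z_1\big)\\
&=h\lambda\,e^{\pm i\lambda x_2}(Z+\lambda^{-1}Z')+O(h^\infty),
\end{align*}
where $Z'$ is of the same type as $Z$. The commutator contributes nothing to the integral, because $Pu=Pv=0$. So $Z$ can be replaced by $-\lambda^{-1}Z'$. Iterating, we get $\langle T_0u,v\rangle=O(\lambda^{-\infty})=O(h^\infty)$. The same argument applies to $T_0^\iota$.

\emph{Guided rays.} Let $L=(-\Delta_{\mathbb S^2}+1/4)^{1/2}$ and $U(t)=e^{-itL}$. On spherical harmonics of degree $j$ we have $L=j+1/2$. So $U(\pm\pi)$ is a constant multiple of the antipodal map.

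Cut $u$ and $v$ off near $\partial\Omega$ and regard them as functions on $\mathbb S^2$. With $\omega'=(\omega^2+1/4)^{1/2}$, we have $L-\omega'=(L+\omega')^{-1}(-\Delta_{\mathbb S^2}-\omega^2)$. Hence $(L-\omega')u$ and $(L-\omega')v$ are microlocally $O(h^\infty)$ at nonzero covectors over $\Omega'=[-2,2]\times[-a,a]$.

Since $h\lambda\to0$, the operator $T_\pm$ is microlocalized on both sides near $\supp\zeta\times\{(\pm1,0)\}$. If the supports of $\zeta$ and $c_\pm$ are small, the great circles issuing from this set stay over $\Omega'$ for $0\le\pm t\le\pi$. By Egorov's theorem, so does the microsupport of $T_\pm(t)=U(t)T_\pm U(-t)$. Therefore
\[
\frac d{dt}\langle T_\pm(t)u,v\rangle=-i\big\langle[L-\omega',T_\pm(t)]u,v\big\rangle=O(h^\infty).
\]
Since $T_\pm(\pm\pi)=T_\pm^\iota$, we get $\langle(T_\pm-T_\pm^\iota)u,v\rangle=O(h^\infty)$. This proves \eqref{claim}.

\emph{The perturbed media.} Since \eqref{claim} holds for every $n$, we can let $n=n(\omega)$ tend to infinity so slowly that $|\langle pu,v\rangle|\le\omega^{-B}$ still holds. Define
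\[
s_\omega^2=s_*^2\,(1+\omega^{-B}p).
\]
Then $s_\omega\to s_*$ in $C^\infty$ and $\|s_\omega-s_*\|_{L^2}\ge c\,\omega^{-B}$.

Let $\chi_1\in C_0^\infty$ equal $1$ near $K$. Then $\psi_*^+-(1-\chi_1)e_{\theta'}$ is the image under $R_{s_*}$ of a source of size $O(\omega)$. By \eqref{res}, $\psi^+_*$ is bounded in $L^2(K)$. For the same reason,
\[
\psi^+_\omega-\psi_*^+=R_{s_\omega}\big(\omega^{2-B}s_*^2p\,\psi^+_*\big)=O(\omega^{1-B})\quad\text{in }L^2(K).
\]
Finally, Green's formula gives
\[
(f_\omega-f_*)(\theta,\theta')=\omega^{2-B}\int s_*^2\,p\,\psi_*^+(x,-\theta)\,\psi_\omega^+(x,\theta')\,dx .
\]
Replacing $\psi_\omega^+$ by $\psi_*^+$ changes the right side by $O(\omega^{3-2B})$. What remains is $O(\omega^{2-2B})$, by the choice of $n(\omega)$.
\end{proof}

\end{document}
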